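\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{shortassumption}{A\!\!}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\erm}{\operatorname{ERM}}

\begin{document}

\begin{center}
{\bf\LARGE Optimal agnostic learning with an ensemble of\\[0.15cm] seven empirical risk minimizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a binary classifier is learned from $N$ samples and compared with a class of VC dimension $d$ whose best error rate is $\tau$, the optimal excess error at confidence $1-\delta$ is of order $\sqrt{\tau(d+\log(1/\delta))/N}+(d+\log(1/\delta))/N$. This rate was attained only recently, by procedures built from exponentially many subsamples or labelings. Hanneke, Larsen and Zhivotovskiy asked whether it can be attained efficiently. We show that \emph{seven} calls to an arbitrary empirical risk minimizer suffice, simultaneously for all $\tau$ and $\delta$, and without any tuning parameter. Three calls already suffice when $\tau\geq d\log(eN/d)/N$. The main step is to show that a minimizer can always be completed to a majority vote with optimal error, which we do by studying the vote function of an auxiliary randomized ensemble. We also show that bagging cannot match this guarantee: it may need $\Omega(\log(N/d))$ classifiers, however their votes are combined.
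\end{abstract}

\section{Introduction}

Empirical risk minimization (ERM) is the basic method for fitting a classifier, and voting is the basic method for improving on it. In the noiseless case, the interplay between the two is now well understood. A single minimizer can miss the optimal error rate by a logarithmic factor, whereas suitable votes remove this factor~\cite{simon,hanneke,larsen,ahlz}, and three voters are enough~\cite{rz}. In the agnostic case, where the best classifier in the class may itself make mistakes, a single minimizer is again suboptimal~\cite{hlz}. Here, however, the known optimal procedures~\cite{mqz,hs} are far more expensive (cf.~Section~\ref{sec:related}).

Since fitting the base classifiers is usually the dominant cost of an ensemble, it is natural to ask how many fits optimality requires. In particular, one would like to know whether this number has to grow with the amount of data.

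\subsection{Background and setup}

Let $\D=\{(X_j,Y_j)\}_{j=1}^N$ be i.i.d.~samples from an unknown distribution $P$ on $\Z:=\X\times\{0,1\}$, and let $\HH$ be a class of functions from $\X$ to $\{0,1\}$. No relation between $P$ and $\HH$ is assumed.

\paragraph{Base classifiers} Our methods use $\HH$ only through a fitting routine, and we make two assumptions.

\begin{shortassumption}
The class $\HH$ has VC dimension $d$, with $1\leq d<\infty$.
\end{shortassumption}

\begin{shortassumption}
$\erm$ is a fixed deterministic rule that maps each finite sequence of labeled points (possibly empty, possibly with repetitions) to a member of $\HH$ making the fewest mistakes on that sequence.
\end{shortassumption}

\noindent Ties may be broken in any manner. As is customary, all maps and suprema below are assumed to be measurable.

\paragraph{Error rates} For a classifier $Q$, define its error set and error rate by
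\[
E_Q:=\{(x,y)\in\Z: Q(x)\neq y\},\qquad \err(Q):=P(E_Q),
\]
and put $\tau:=\inf_{h\in\HH}\err(h)$. The benchmark for the excess error $\err(Q)-\tau$ is
\begin{equation}\label{rate}
\ve_N(\delta):=\sqrt{\frac{\tau\,(d+\log(e/\delta))}{N}}+\frac{d+\log(e/\delta)}{N}.
\end{equation}
Outside of degenerate ranges of the parameters, no method can guarantee an excess error of smaller order with probability $1-\delta$. (See~\cite[Ch.~14]{dgl}, and the discussion in~\cite{mqz}.) Accordingly, we call a method \emph{optimal} if its excess error is at most $C\ve_N(\delta)$ with probability $1-\delta$, for a universal constant $C$. A method that must output a member of $\HH$ can lose a factor of $\sqrt{\log(1/\tau)}$ in the first term of~\eqref{rate}, as shown in~\cite{hlz}.

\paragraph{Problem formulation} Hanneke, Larsen and Zhivotovskiy~\cite{hlz} asked whether there is a computationally efficient optimal method, and the question is restated as the third open problem in~\cite{ahv}. Because $\erm$ is itself intractable for many classes, we follow~\cite{ahv} in measuring efficiency by the number of calls to $\erm$. The strongest form of the question is whether a \emph{constant} number of calls can be optimal.

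\subsection{Contributions and related work}\label{sec:related}

\paragraph{Results on majority voting} Fix any classifier $G$ whose error is at most a constant multiple of $\tau+(d+\log(e/\delta))/N$, and let $\hat h$ be a minimizer fitted to independent data. We show in Theorem~\ref{thm:complete} and Corollary~\ref{cor:erm} that, with high probability, there is a third classifier $h'\in\HH$ for which the majority vote of $G$, $\hat h$ and $h'$ has optimal error. Such an $h'$ can be sought with one more call to $\erm$. This leads in Corollary~\ref{cor:three} to a method with three calls that is optimal unless $\tau$ is very small.

\paragraph{Methodology} Our main result is Theorem~\ref{thm:main}, which gives a deterministic method that makes seven calls to $\erm$ and satisfies
\[
\err(\hat Q)\leq\tau+C\ve_N(\delta)\quad\text{with probability at least } 1-\delta,
\]
for every $P$, $N$ and $\delta$. This answers the question above in its strongest form. The method needs no knowledge of $d$, $\tau$ or $\delta$.

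\paragraph{A lower bound for bagging} Three of the seven calls depend on the results of earlier ones. Theorem~\ref{thm:bag} shows that bagging, whose calls have no such dependence, may need $\Omega(\log(N/d))$ classifiers to be optimal. This holds even if the aggregation rule is chosen with knowledge of $P$.

\paragraph{Related work} The first method to improve on $\erm$ in the agnostic case was given in~\cite{hlz}. It attains~\eqref{rate} with an extra factor of $\log^5(N/d)$ in the second term, and it involves repeated searches for pairs of nearly optimal classifiers that disagree. Next, the paper~\cite{ahv} used logarithmically many calls to obtain the bound $2.1\tau+C\ve_N(\delta)$, which is optimal when $\tau$ is of order $d/N$. The first optimal method is due to Mathiasen, Qian and Zhivotovskiy~\cite{mqz}, and it is based on orienting the edges of the Boolean cube of all labelings of the sample. Shortly afterwards, Hanneke and Shaeiri~\cite{hs} proved optimality for a form of bagging that averages minimizers over all subsets of a range of sample prefixes, and then learns a voting threshold. Their result also covers adversarially robust learning, which we do not treat. The exact average requires exponentially many calls. It can be replaced with a Monte Carlo average, but the accuracy demanded by the agnostic analysis increases with $N$, and the sparse version described in~\cite{hs} concerns the noiseless case. To our knowledge, no optimal agnostic method with a bounded number of calls was known.

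Our analysis uses a vote function, as in the work of Lopes~\cite{lopes} on randomized ensembles. There, the votes of conditionally i.i.d.~classifiers are analyzed through the single function $\theta$ that records the probability of a vote at each point, and a sharp bound is identified by an auxiliary ensemble that is extremal for it. The extremal ensemble in~\cite{lopes} maximizes the algorithmic variance. Ours minimizes the rate at which two members err together, and it appears only in the proof.

Several other ingredients are borrowed. The second moment of the vote function was used in the noiseless case in~\cite{ahlz}. Fitting a tie-breaker on a region of disagreement goes back to Schapire~\cite{schapire}, and appears in the agnostic methods of~\cite{hlz,ahv}. The fact that uniform deviations carry no logarithm inside a fixed region of mass $\mathcal{O}(\tau)$ is used in~\cite{hlz,mqz}. Lastly, we use the majority-of-three theorem of Rawal and Zhivotovskiy~\cite{rz} as a black box.

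\paragraph{Outline} Section~\ref{sec:vote} contains the results on majority voting, and Section~\ref{sec:method} presents the method with seven calls. The proofs are in Appendix~\ref{app}.

\paragraph{Notation and terminology} The letter $C$ denotes a universal constant that may change between occurrences. For a function $w$ on $\Z$, we write $Pw=\int w\,dP$ and $\|w\|^2=Pw^2$. The empirical measure of $n$ i.i.d.~samples from $P$ is $P_n$. The pointwise majority vote of three classifiers is denoted by $\maj$, and the symmetric difference of sets by $\triangle$.

\section{Theoretical results on majority voting}\label{sec:vote}

For any three classifiers $G$, $h$ and $h'$, the last one decides the vote exactly where the first two disagree, and so
\begin{equation}\label{majid}
\err(\maj(G,h,h'))=P(E_G\cap E_h)+P\big(E_{h'}\cap(E_G\triangle E_h)\big).
\end{equation}
We define the \emph{completed error} of $h$, relative to $G$, as
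\[
\Phi_G(h):=\inf_{h'\in\HH}\err(\maj(G,h,h')).
\]
Taking $h'=h$ shows that $\Phi_G(h)\leq\err(h)$ for $h\in\HH$. The training error of $h$ can underestimate $\err(h)$ by more than the optimal rate. We will see that it does not underestimate $\Phi_G(h)$ in this way.

\subsection{The vote function of an auxiliary ensemble}

Consider a randomized ensemble whose members err on i.i.d.~sets $W_1,W_2,\dots$, drawn from a family $\W$ of subsets of $\Z$. Its vote function is $\theta(z):=\PP(z\in W_1)$. By independence, the rate at which two members err together is
\[
\E\big[P(W_1\cap W_2)\big]=\|\theta\|^2.
\]
To make this rate as small as possible, let $\theta_\W$ be the element of minimum norm in the closed convex hull of $\{1_W:W\in\W\}$ in $L^2(P)$. We always take a version of $\theta_\W$ with values in $[0,1]$.

\begin{lemma}\label{lem:theta}
Let $\W'\subset\W$ be non-empty families of sets. Then, for every $W\in\W$,
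\begin{equation}\label{theta1}
P(\theta_\W1_W)\ \geq\ \|\theta_\W\|^2\ \geq\ \inf_{W_1,W_2\in\W}P(W_1\cap W_2).
\end{equation}
Furthermore,
\begin{equation}\label{theta2}
\|\theta_{\W'}-\theta_\W\|^2\ \leq\ \|\theta_{\W'}\|^2-\|\theta_\W\|^2.
\end{equation}
\end{lemma}

\paragraph{Remarks} The first statement says that if all pairs in $\W$ overlap substantially, then one fixed weight function detects every member of $\W$. The second says that this weight function moves little when the family shrinks, unless its norm increases. Together, these facts lead to the following uniform bound.

\begin{theorem}\label{thm:complete}
Suppose \textbf{A1} holds. Fix a classifier $G$ (not necessarily in $\HH$) and numbers $u\geq1$ and $r\geq0$. Put $\nu=(d+u)/n$, and let $b\geq\max\{\err(G),r,\nu\}$. Then, with probability at least $1-2e^{-u}$, every $h\in\HH$ with $\Phi_G(h)\geq r$ satisfies
\[
P_n(E_h)\ \geq\ r-C\sqrt{b\nu}.
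\]
\end{theorem}

\paragraph{Remarks} Informally, the errors of $h$ inside $E_G$ are easy to estimate, because $E_G$ is a fixed set of small mass. Outside of $E_G$, there are two possibilities. If some $h'$ resembles $h$ on $E_G$ but errs in different places elsewhere, then the vote of $G$, $h$ and $h'$ removes the errors of $h$ outside $E_G$, and $\Phi_G(h)$ is small. If not, then the classifiers resembling $h$ have overlapping error sets, and Lemma~\ref{lem:theta} lets us detect all of them at once. The proof balances these possibilities over all degrees of resemblance.

\begin{corollary}\label{cor:erm}
Suppose \textbf{A1} and \textbf{A2} hold. Fix $G$ and $u\geq 1$, put $\nu=(d+u)/n$, and let $b\geq\max\{\err(G),\tau,\nu\}$. If $\hat h$ is obtained by applying $\erm$ to $n$ i.i.d.~samples, then with probability at least $1-3e^{-u}$,
\[
\Phi_G(\hat h)\ \leq\ \tau+C\sqrt{b\nu}.
\]
\end{corollary}

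\subsection{A corollary for three classifiers}

Split $\D$ into three blocks of size $\lfloor N/3\rfloor$. Obtain $Q_1$ and $Q_2$ by applying $\erm$ to the first two blocks, and obtain $Q_3$ by applying it to those points of the third block where $Q_1$ and $Q_2$ disagree.

\begin{corollary}\label{cor:three}
Suppose \textbf{A1} and \textbf{A2} hold, and let $N\geq 3d$ and $\delta\in(0,1)$. Then, with probability at least $1-\delta$,
\[
\err(\maj(Q_1,Q_2,Q_3))\ \leq\ \tau+C\ve_N(\delta)+C\sqrt{\frac{d\log(eN/d)}{N}\cdot\frac{d+\log(e/\delta)}{N}}.
\]
In particular, the excess error is at most $C\ve_N(\delta)$ whenever $\tau\geq d\log(eN/d)/N$.
\end{corollary}

\paragraph{Remarks} This already reduces the factor $\log^5(N/d)$ of~\cite{hlz} to $\sqrt{\log(eN/d)}$. The proof compares $Q_3$ on the region of disagreement with the classifier $h'$ supplied by Corollary~\ref{cor:erm}, which need not be a best classifier in $\HH$ overall.

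\subsection{A lower bound for bagging}

In bagging~\cite{breiman}, each of the classifiers $Q_1,\dots,Q_t$ is obtained by applying $\erm$ to $N$ points drawn with replacement from $\D$, with the draws being independent across classifiers. The next result allows any function $F:\{0,1\}^t\to\{0,1\}$ to serve as the aggregation rule.

\begin{theorem}\label{thm:bag}
There is a universal constant $J_0$ such that the following holds for all integers $J\geq J_0$ and $1\leq t\leq\log J$. There exist a class $\HH$ of VC dimension $d$, a sample size $N$ with $J\leq N/d\leq J^2$, and a distribution $P$ with $\tau\geq d/N$, such that for every rule satisfying \textbf{A2}, the bagged classifiers satisfy
\[
\min_F\ \err\big(F(Q_1,\dots,Q_t)\big)\ \geq\ \tau+\frac1{32}\sqrt{\frac{\log(N/d)}{t}}\,\sqrt{\frac{\tau d}{N}}
\]
with probability at least $0.9$.
\end{theorem}

\paragraph{Remarks} Since $\tau\geq d/N$, the optimal rate at constant confidence is of order $\sqrt{\tau d/N}$ here. Hence, bagging with $t=o(\log(N/d))$ classifiers is not optimal, whether it uses a majority vote, a tuned threshold, or a stacked model. This differs from the noiseless case, where three independently trained classifiers suffice~\cite{rz}.

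\section{Methodology and guarantees}\label{sec:method}

Two things prevent Corollary~\ref{cor:three} from giving the optimal rate for very small $\tau$. The error of $Q_1$ may be of order $d\log(N/d)/N$, and the region where $Q_1$ and $Q_2$ disagree may be equally large. We address the first problem with a majority vote, and the second with two constrained fits.

\subsection{The method}

Split $\D$ into blocks $\D_1,\dots,\D_7$ of size $n=\lfloor N/7\rfloor$, discarding any remaining points.

\begin{enumerate}
\item \emph{Pilot.} Let $Q_i=\erm(\D_i)$ for $i=1,2,3$, and put $G=\maj(Q_1,Q_2,Q_3)$.
\item \emph{Challenger.} Let $Q_4=\erm(\D_4,\D_5)$, where the two blocks are concatenated.
\item \emph{Constrained fits.} Let $T$ consist of the points of $\D_6$ at which $G$ is wrong and $Q_4$ is right, and let $T^*$ consist of $n+1$ copies of $T$. Put
\[
Q_5=\erm(\D_4,T^*),\qquad Q_6=\erm(\D_5,T^*).
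\]
\item \emph{Tie-breaker.} Let $U=\{(x,y):Q_4(x)=Q_5(x)=Q_6(x)\neq G(x)\}$, and obtain $Q_7$ by applying $\erm$ to the points of $\D_7$ that lie in $U$.
\end{enumerate}
The output follows the pilot unless the other four classifiers unanimously overrule it:
\[
\hat Q(x):=\begin{cases}1-G(x)&\text{if } Q_4(x)=Q_5(x)=Q_6(x)=Q_7(x)\neq G(x),\\ G(x)&\text{otherwise.}\end{cases}
\]

The copies in $T^*$ force $Q_5$ and $Q_6$ to preserve the corrections that $Q_4$ makes to $G$. Apart from this shared constraint, $Q_5$ and $Q_6$ are fitted to independent data, so they rarely err together. As a result, $U$ has small mass and still contains nearly all of the useful corrections.

\subsection{An optimal error bound}

\begin{theorem}\label{thm:main}
Suppose \textbf{A1} and \textbf{A2} hold. There is a universal constant $C$ such that for every distribution $P$, every $N\geq7$ and every $\delta\in(0,1)$, the bound
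\[
\err(\hat Q)\ \leq\ \tau+C\left(\sqrt{\frac{\tau\,(d+\log(e/\delta))}{N}}+\frac{d+\log(e/\delta)}{N}\right)
\]
holds with probability at least $1-\delta$.
\end{theorem}

\paragraph{Remarks} The seven calls can be made in three parallel rounds, and they use only training points with their original labels. If $\erm$ accepts weights, then each call involves at most $2n$ distinct points, and otherwise the longest input has length at most $n(n+2)$. Consequently, every class with a polynomial-time minimizer has a polynomial-time optimal agnostic learner. We have not tried to optimize $C$, and we do not know whether three calls can be optimal for all $\tau$.

\appendix

\section{Proofs}\label{app}

We first record some tools, and then prove the results in the order in which they were stated. Throughout, $h^*\in\HH$ is a fixed classifier with $\err(h^*)\leq\tau+1/n$. Note that the family $\{E_h:h\in\HH\}$ has VC dimension at most $d$.

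\subsection{Preliminary results}

We use Haussler's bound~\cite{haussler} in the following form. For any probability measure $\mu$ and any $\eta\in(0,1]$, a family of sets with VC dimension at most $d$ can be covered by $(C/\eta)^d$ balls of radius $\eta$ in the distance $\mu(E\triangle E')$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:dev}
Fix $w:\Z\to[-1,1]$ and $u\geq1$. With probability at least $1-e^{-u}$,
\[
\sup_{h\in\HH}\big|(P-P_n)(w1_{E_h})\big|\ \leq\ C\|w\|\sqrt{\frac{d+u}{n}}+\frac{Cu}{n}.
\]
\end{lemma}

\begin{proof}
The class $\{w1_{E_h}\}$ has envelope $|w|$. For any probability measure $\mu$, apply Haussler's bound to the probability measure proportional to $w^2d\mu$. This covers the class by $(C/\eta)^{2d}$ balls of radius $\eta\|w\|_{L^2(\mu)}$ in $L^2(\mu)$. The uniform entropy bound~\cite[Thm.~2.14.1]{vw} then shows that the expected supremum is at most $C\|w\|\sqrt{d/n}$. Each function in the class is bounded by 1 and has variance at most $\|w\|^2$. Hence, by Talagrand's inequality~\cite{bousquet}, with probability at least $1-e^{-u}$ the supremum is at most twice its expectation plus $C\|w\|\sqrt{u/n}+Cu/n$.
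\end{proof}

We also use the theorem of Rawal and Zhivotovskiy~\cite{rz}, which is as follows. Suppose the labels are given by a member of a class of VC dimension at most $d'$, and fix a rule that returns a member of the class consistent with its input. If the rule is applied to three independent samples of size $n$, then with probability at least $1-e^{-u}$, the majority vote of the three outputs has error at most $C(d'+u)/n$. We need a version that tolerates training mistakes.

\begin{lemma}\label{lem:pair}
Fix any map $A:\Z^n\to\HH$, an integer $m\geq1$, and $u\geq1$. Let $S$ and $S'$ be independent i.i.d.~samples of size $n$. With probability at least $1-e^{-u}$, the following implication holds: if $A(S)$ and $A(S')$ each make at most $m$ mistakes on their own sample, then
\[
P\big(E_{A(S)}\cap E_{A(S')}\big)\ \leq\ C(d+m+u)/n.
\]
\end{lemma}

\begin{proof}
Consider the instance space $\Z\times[0,1]$ with distribution $P\times\text{Uniform}[0,1]$, and give every point the label 0. Take the class consisting of the empty set, together with all sets obtained from some $E_h\times[0,1]$ by deleting at most $m$ points. By Sauer's lemma, this class has at most $1+(ep/(d+m))^{2(d+m)}$ traces on $p\geq d+m$ points. Thus its VC dimension is at most $C(d+m)$.

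Define a consistent rule as follows. Given a sample, let $S$ be the sequence of its first coordinates. If $A(S)$ makes at most $m$ mistakes on $S$, return $E_{A(S)}\times[0,1]$ with the sample points deleted, and otherwise return the empty set. Apply this rule to samples with first coordinates $S$ and $S'$, and to a third independent sample. The majority vote errs wherever the first two outputs intersect. Since finite sets have measure zero, the lemma follows from the cited theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:theta} (vote function)}

Let $\mathcal{K}$ be the closed convex hull defining $\theta_\W$. Since $\theta_\W$ is the projection of 0 onto $\mathcal{K}$, we have $P(\theta_\W f)\geq\|\theta_\W\|^2$ for all $f\in \mathcal{K}$. The choice $f=1_W$ gives the first inequality in~\eqref{theta1}. The choice $f=\theta_{\W'}$ gives~\eqref{theta2} after expanding the square. Finally, a finite convex combination $f=\sum_i p_i1_{W_i}$ satisfies $\|f\|^2=\sum_{i,j}p_ip_jP(W_i\cap W_j)$, and this is at least the infimum in~\eqref{theta1}. The same bound holds on all of $\mathcal{K}$ by continuity.\qed

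\subsection{Proof of Theorem~\ref{thm:complete} (completed error)}

Let $\HH_r=\{h\in\HH:\Phi_G(h)\geq r\}$. This set is not random, and we may assume it is non-empty. Define
\[
a(h):=P(E_G\cap E_h),\qquad W_h:=E_h\setminus E_G,\qquad \Delta(h,h'):=P\big(E_G\cap(E_h\triangle E_{h'})\big).
\]
For $h,h'\in\HH_r$, the identity~\eqref{majid} gives
\begin{equation}\label{overlap}
r\ \leq\ a(h)+P\big((E_G\setminus E_h)\cap E_{h'}\big)+P(W_h\cap W_{h'})\ \leq\ a(h)+\Delta(h,h')+P(W_h\cap W_{h'}).
\end{equation}

\paragraph{A tree of ensembles} Put $\rho_k=2^{-k}b$ and $K=\lceil\log_2\sqrt{b/\nu}\,\rceil\geq0$. There are nested partitions $\mathcal{P}_0,\dots,\mathcal{P}_K$ of $\HH_r$ such that $\mathcal{P}_0=\{\HH_r\}$, every cell of $\mathcal{P}_k$ has $\Delta$-diameter at most $\rho_k$, and
\begin{equation}\label{cells}
\log|\mathcal{P}_k|\leq Cd(k+1)^2.
\end{equation}
Indeed, if $P(E_G)=0$, then the trivial partitions work. Otherwise, for each $i\geq1$, Haussler's bound for the measure $P(\cdot\,|E_G)$ gives a partition into at most $(C2^i)^d$ cells of $\Delta$-diameter at most $\rho_i$. We take $\mathcal{P}_k$ to be the common refinement of these partitions over $i\leq k$.

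For each cell $\Gamma$, let $\theta_\Gamma$ be the function of Lemma~\ref{lem:theta} for the family $\{W_h:h\in\Gamma\}$, in a version that vanishes on $E_G$. Let $v_\Gamma$ be $\theta_\Gamma$ minus the corresponding function for the parent cell, with $v_\Gamma=\theta_\Gamma$ at level 0.

Apply Lemma~\ref{lem:dev} to each $v_\Gamma$ with $\Gamma\in\mathcal{P}_k$, replacing $u$ by $u+k+1+\log|\mathcal{P}_k|$. By~\eqref{cells} and a union bound, with probability at least $1-e^{-u}$,
\begin{equation}\label{incr}
\big|(P-P_n)(v_\Gamma1_{E_h})\big|\ \leq\ C(k+1)\|v_\Gamma\|\sqrt{\nu}+C(k+1)^2\nu
\end{equation}
for all $k\leq K$, $\Gamma\in\mathcal{P}_k$ and $h\in\HH$. Another application, with $w=1_{E_G}$, shows that with probability at least $1-e^{-u}$,
\begin{equation}\label{inside}
P_n(E_G\cap E_h)\ \geq\ a(h)-C\sqrt{b\nu}\qquad\text{for all } h\in\HH.
\end{equation}
From now on, suppose that both events occur. Fix $h\in\HH_r$, and put $y=r-a(h)$. In view of~\eqref{inside}, it is enough to prove
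\begin{equation}\label{goal}
P_n(W_h)\ \geq\ y-C\sqrt{b\nu},
\end{equation}
and we may assume $y>0$.

\paragraph{The branch containing $h$} Let $\theta_k$ be the function attached to the cell of $\mathcal{P}_k$ that contains $h$, and put $s_k=\|\theta_k\|^2$. Also put $\theta_{-1}=0$ and $s_{-1}=0$. Lemma~\ref{lem:theta} gives
\begin{equation}\label{branch}
P(\theta_k1_{E_h})\geq s_k\qquad\text{and}\qquad\|\theta_k-\theta_{k-1}\|^2\leq s_k-s_{k-1},
\end{equation}
for $0\leq k\leq K$. If $h'$ and $h''$ lie in the same cell of $\mathcal{P}_k$ as $h$, then $a(h')\leq a(h)+\rho_k$, and so~\eqref{overlap} implies $P(W_{h'}\cap W_{h''})\geq y-2\rho_k$. Therefore, by~\eqref{theta1},
\begin{equation}\label{sk}
s_k\ \geq\ y-2\rho_k\qquad\text{for } 0\leq k\leq K.
\end{equation}
Together with $y\leq r\leq b$, this shows that
\begin{equation}\label{gap}
y-s_{k-1}\ \leq\ 4\rho_k\qquad\text{for } 0\leq k\leq K.
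\end{equation}

\paragraph{Stopping at level $y$} Let $j$ be the first index with $s_j\geq y$, and choose $\alpha\in(0,1]$ so that $(1-\alpha)s_{j-1}+\alpha s_j=y$. If there is no such index, put $j=K$ and $\alpha=1$. Define
\[
w:=(1-\alpha)\theta_{j-1}+\alpha\theta_j=\sum_{k=0}^j\alpha_k(\theta_k-\theta_{k-1}),
\]
where $\alpha_j=\alpha$ and $\alpha_k=1$ for $k<j$. The function $w$ takes values in $[0,1]$ and vanishes on $E_G$, so $P_n(W_h)\geq P_n(w1_{E_h})$. By~\eqref{branch} and~\eqref{sk},
\[
P(w1_{E_h})\ \geq\ (1-\alpha)s_{j-1}+\alpha s_j\ \geq\ y-2\rho_K.
\]
Moreover, for each $k\leq j$, the choice of $j$ and $\alpha$, combined with~\eqref{branch} and~\eqref{gap}, gives
\[
\alpha_k^2\|\theta_k-\theta_{k-1}\|^2\ \leq\ \alpha_k(s_k-s_{k-1})\ \leq\ y-s_{k-1}\ \leq\ 4\rho_k.
\]
Now multiply~\eqref{incr} by $\alpha_k$ and sum along the branch, to obtain
\begin{align*}
P_n(W_h)\ &\geq\ y-2\rho_K-C\sum_{k=0}^K\Big((k+1)2^{-k/2}\sqrt{b\nu}+(k+1)^2\nu\Big)\\
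&\geq\ y-2\rho_K-C\sqrt{b\nu}-C(K+1)^3\nu.
\end{align*}
By the definition of $K$, we have $\rho_K\leq\sqrt{b\nu}$ and $(K+1)^3\leq C2^K\leq C\sqrt{b/\nu}$. This proves~\eqref{goal}.\qed

\subsection{Proofs of Corollaries~\ref{cor:erm} and~\ref{cor:three}}

\paragraph{Corollary~\ref{cor:erm}} By Bernstein's inequality, with probability at least $1-e^{-u}$,
\[
P_n(E_{\hat h})\ \leq\ P_n(E_{h^*})\ \leq\ \tau+C_1\sqrt{b\nu},
\]
for a universal constant $C_1$. Let $C_2$ be the constant in Theorem~\ref{thm:complete}, and choose a constant $L>C_1+C_2\sqrt{L+1}$. Put $r=\tau+L\sqrt{b\nu}$, and note that $r\leq(L+1)b$. Apply the theorem with $(L+1)b$ in place of $b$. With probability at least $1-2e^{-u}$, every $h$ with $\Phi_G(h)\geq r$ then has $P_n(E_h)>\tau+C_1\sqrt{b\nu}$. When both events occur, it follows that $\Phi_G(\hat h)<r$.\qed

\paragraph{Corollary~\ref{cor:three}} Put $n=\lfloor N/3\rfloor$, $u=\log(6/\delta)$ and $\nu=(d+u)/n$. The classical bound for $\erm$~\cite[Thm.~1]{hlz} implies that, with probability at least $1-2e^{-u}$, both $Q_1$ and $Q_2$ have error at most
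\[
b:=C\big(\tau+\nu+d\log(en/d)/n\big).
\]
Conditionally on such a $Q_1$, Corollary~\ref{cor:erm} gives $\Phi_{Q_1}(Q_2)\leq\tau+C\sqrt{b\nu}$ with probability at least $1-3e^{-u}$. The set $R=E_{Q_1}\triangle E_{Q_2}$ has mass at most $2b$, and it is independent of the third block. Hence, Lemma~\ref{lem:dev} with $w=1_R$ gives
\[
P(E_{Q_3}\cap R)\ \leq\ \inf_{h\in\HH}P(E_h\cap R)+C\sqrt{b\nu}
\]
with probability at least $1-e^{-u}$. By~\eqref{majid}, the majority vote has error at most $\tau+C\sqrt{b\nu}$, which is the stated bound.\qed

\subsection{Proof of Theorem~\ref{thm:bag} (lower bound for bagging)}

Fix $J$ and $t$, and define $\kappa$ by $Je^{-\kappa(1-1/e)}=2$. For large $J_0$, we have $\kappa\geq\log J\geq t$. We will let an integer $k$ tend to infinity, with
\[
N=\lceil4J\kappa\rceil k,\qquad s=\kappa k/N,\qquad q=1/(8t),\qquad\beta=4ts,\qquad M=1000\,t^6.
\]
Note that $s$, $q$, $\beta$ and $M$ do not depend on $k$, and that $\beta q=s/2$.

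\paragraph{The construction} For $p\in(0,1)$, let $\pi_p$ be the law of a random subset of $\{1,\dots,M\}$ that includes each element independently with probability $p$. The space $\X$ has four kinds of points.
\begin{itemize}
\item There are $Jk$ \emph{cells}, each with mass $\kappa/N$ and label 0.
\item Each subset $I\subset\{1,\dots,M\}$ is a point, with $P(I,1)=\beta\pi_q(I)$ and $P(I,0)=(\beta/8)\pi_{4q}(I)$.
\item A point $x_1$ has mass $s/8$ and label 1.
\item A point $x_0$ has label 0 and the remaining mass, which is at least $1/2$ for large $J_0$.
\end{itemize}
For $a\in\{1,\dots,M\}$ and a set $V$ of exactly $k$ cells, let $h_{a,V}$ predict 1 precisely on $V$ and on the points $I$ that contain $a$. Let $h^\circ$ predict 1 only at $x_1$, and let $\HH$ consist of all these classifiers.

The constant classifier 0 has error $\beta+s/8$. Also, $\err(h^\circ)=\beta$ and $\err(h_{a,V})=\beta+s/8-s/4+s$, so that $\tau=\beta$. A shattered set contains at most $k$ cells and at most $\log_2(M+1)$ other points, and any $k$ cells are shattered. Thus $k\leq d\leq2k$ for large $k$. It follows that $J\leq N/d\leq J^2$ and $\tau\geq d/N$, and that
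\[
\frac{\tau d\log(N/d)}{Nt}\ \leq\ 4s\cdot\frac{2k}{N}\cdot2\kappa\ =\ 16s^2.
\]
It therefore suffices to show that, with probability at least $0.9$, no aggregation rule has smaller error than the constant classifier 0.

\paragraph{The cells chosen by the ensemble} As $k\to\infty$, the fraction of the indices $1,\dots,N$ that appear in one bootstrap sample tends to $1-e^{-1}$ in probability. For the union of two bootstrap samples, the limit is $1-e^{-2}$. The number of cells missed by $p\leq N$ independent points has mean $Jk(1-\kappa/N)^p$, and it has variance at most $N$ by the Efron--Stein inequality. Consequently, each bootstrap sample misses $(2+o_{\PP}(1))k$ cells, whereas any two of them have at most $(2e^{-\kappa/5}+o_{\PP}(1))k$ missed cells in common.

Let $\phi_a(x,y)$ equal $2y-1$ if $x$ is a subset containing $a$, and 0 otherwise. Then $P\phi_a=s/4$. Let $Z_{i,a}$ be the sum of $\phi_a$ over the $i$th bootstrap sample. Relative to the constant classifier 0, the classifier $h_{a,V}$ saves $Z_{i,a}=N(s/4+o_{\PP}(1))$ mistakes when $V$ is missed by that sample, and fewer otherwise. Meanwhile, $h^\circ$ saves only $N(s/8+o_{\PP}(1))$. Hence, with probability tending to 1, every minimizer has the form $Q_i=h_{a_i,V_i}$, where $V_i$ is missed by the $i$th sample and $a_i$ maximizes $Z_{i,a}$. Since $2te^{-\kappa/5}<1/2$ for large $J_0$, with probability tending to 1 each $V_i$ also contains at least $k/2$ cells that belong to no other $V_{i'}$.

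\paragraph{The indices chosen by the ensemble} Let $(\omega_j)$ and $(\omega'_j)$ be the multiplicities of the training points in two bootstrap samples. In probability, $\sum_j\omega_j^2/N\to2$, $\sum_j\omega_j\omega'_j/N\to1$ and $\max_j\omega_j/\sqrt N\to0$. Conditioning on the multiplicities and applying the Lindeberg central limit theorem, the two vectors $((Z_{i,a}-Ns/4)/\sqrt{2N})_{a\leq M}$ converge jointly to centered Gaussian vectors $\zeta$ and $\zeta'$. These have a common covariance matrix $\Sigma$, and cross-covariance $\Sigma/2$. The coordinates of $\zeta$ are exchangeable, and their differences are non-degenerate, so the maximizing coordinate is almost surely unique and is uniformly distributed.

For such a pair, Gaussian hypercontractivity~\cite[Ch.~11]{odonnell} states that $\PP(\zeta\in\Omega,\zeta'\in\Omega)\leq\PP(\zeta\in\Omega)^{4/3}$ for every Borel set $\Omega$. Thus $\zeta$ and $\zeta'$ have a common maximizer with probability at most $M\cdot M^{-4/3}=1/(10t^2)$. Having a common maximizer is a closed condition, so the portmanteau theorem and a union bound over pairs show that $a_1,\dots,a_t$ are distinct with probability at least $0.95-o(1)$.

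\paragraph{Aggregation} Suppose the events above occur, which has probability at least $0.9$ for large $k$. Fix a pattern of votes in which exactly $j$ classifiers predict 1, and consider the points of $\X$ that produce it. If $j\geq2$, their mass with label 1 is at most $\beta q^j$. Their mass with label 0 is at least
\[
(\beta/8)(4q)^j(1-4q)^t\ \geq\ (\beta/16)(4q)^j\ \geq\ \beta q^j.
\]
If $j=1$, the mass with label 1 is at most $\beta q=s/2$, and the cells contribute a mass of at least $s/2$ with label 0. If $j=0$, the point $x_0$ contributes a mass of at least $1/2$ with label 0. Hence, predicting 0 is optimal for every pattern, as needed.\qed

\subsection{Proof of Theorem~\ref{thm:main} (optimal error bound)}

Put
\[
u=\log(20/\delta),\qquad\nu=(d+u)/n,\qquad\sigma=\tau+\nu.
\]
Since $n\geq N/13$, we have $\sqrt{\sigma\nu}\leq C\ve_N(\delta)$, and so it is enough to prove $\err(\hat Q)\leq\tau+C\sqrt{\sigma\nu}$. Each step below is carried out on the events of the preceding steps. The failure probabilities add up to $15e^{-u}<\delta$.

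\paragraph{The pilot} By Bernstein's inequality, there is a non-random integer $m\leq Cn\sigma$, with $m\geq 1$, such that with probability at least $1-5e^{-u}$, the classifier $h^*$ makes at most $m/2$ mistakes on each of $\D_1,\dots,\D_5$. Then $Q_1$, $Q_2$ and $Q_3$ each make at most $m$ mistakes on their own block. Applying Lemma~\ref{lem:pair} to the three pairs, with probability at least $1-3e^{-u}$,
\begin{equation}\label{pilot}
\err(G)\ \leq\ \sum_{1\leq i<i'\leq3}P(E_{Q_i}\cap E_{Q_{i'}})\ \leq\ C\sigma.
\end{equation}

\paragraph{The challenger} The blocks $\D_4$ and $\D_5$ are independent of $G$. Thus Corollary~\ref{cor:erm}, applied conditionally on $G$ with sample size $2n$ and $b=C\sigma$, shows that with probability at least $1-3e^{-u}$,
\begin{equation}\label{chall}
\Phi_G(Q_4)\ \leq\ \tau+C\sqrt{\sigma\nu}.
\end{equation}

\paragraph{The corrections are preserved} Let $B=E_G\setminus E_{Q_4}$, so that $T$ consists of the points of $\D_6$ in $B$. The classifier $Q_4$ makes no mistakes on $T$, and at most $n$ on $\D_4$, while a single mistake on $T$ is counted $n+1$ times in $T^*$. Hence $Q_5$ makes no mistakes on $T$, and it makes no more mistakes on $\D_4$ than $Q_4$ does. The same reasoning applies to $Q_6$ and $\D_5$. On $\D_4$ and $\D_5$ combined, $Q_4$ makes no more mistakes than $h^*$, and so
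\begin{equation}\label{few}
\text{$Q_5$ makes at most $m$ mistakes on $\D_4$, and $Q_6$ makes at most $m$ mistakes on $\D_5$.}
\end{equation}
Next, $B$ is determined by $\D_1,\dots,\D_5$, and $P(B)\leq C\sigma$. Apply Lemma~\ref{lem:dev} to $\D_6$ with $w=1_B$. Since that bound is uniform over $\HH$, and since $Q_5$ and $Q_6$ make no mistakes on $T$, with probability at least $1-e^{-u}$,
\begin{equation}\label{keep}
P(B\cap E_{Q_5})+P(B\cap E_{Q_6})\ \leq\ C\sqrt{\sigma\nu}.
\end{equation}

\paragraph{The region $U$ is small} Let $n_G$ be the number of points of $\D_6$ in $E_G$. By~\eqref{pilot} and Bernstein's inequality, $n_G\leq Cn\sigma$ with probability at least $1-e^{-u}$. Now condition on $\D_1,\D_2,\D_3$ and $\D_6$. Although $T$ depends on $\D_4$ and $\D_5$, it must be one of the at most $2^{n_G}$ subsequences $T_0$ of the points of $\D_6$ in $E_G$. For each fixed $T_0$, the map
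\[
A_{T_0}(S):=\erm(S,T_0^*)
\]
is non-random under the conditioning, and $\D_4$ and $\D_5$ remain independent i.i.d.~samples. Apply Lemma~\ref{lem:pair} to each of these maps, with $u+n_G\log2$ in place of $u$, and take a union bound. We have $Q_5=A_T(\D_4)$ and $Q_6=A_T(\D_5)$, and~\eqref{few} verifies the premise of the lemma for $T_0=T$. Therefore, with probability at least $1-e^{-u}$,
\[
P(E_{Q_5}\cap E_{Q_6})\ \leq\ C(d+m+u+n_G)/n\ \leq\ C\sigma.
\]
At any point of $U$, either $G$ is wrong, or both $Q_5$ and $Q_6$ are wrong. It follows that
\begin{equation}\label{small}
P(U)\ \leq\ C\sigma.
\end{equation}

\paragraph{The tie-breaker} The set $U$ is independent of $\D_7$. By~\eqref{small} and Lemma~\ref{lem:dev} with $w=1_U$, with probability at least $1-e^{-u}$,
\begin{equation}\label{tie}
P(E_{Q_7}\cap U)\ \leq\ \inf_{h\in\HH}P(E_h\cap U)+C\sqrt{\sigma\nu}.
\end{equation}
The classifier $\hat Q$ agrees with $Q_7$ on $U$, and with $G$ elsewhere. Also, the definition of $U$ gives
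\[
U\subset E_G\triangle E_{Q_4}\qquad\text{and}\qquad E_G\setminus U\subset(E_G\cap E_{Q_4})\cup(B\cap E_{Q_5})\cup(B\cap E_{Q_6}).
\]
Combining these inclusions with~\eqref{keep},~\eqref{tie} and~\eqref{majid}, we obtain
\begin{align*}
\err(\hat Q)\ &=\ P(E_G\setminus U)+P(E_{Q_7}\cap U)\\
&\leq\ P(E_G\cap E_{Q_4})+\inf_{h\in\HH}P\big(E_h\cap(E_G\triangle E_{Q_4})\big)+C\sqrt{\sigma\nu}\\
&=\ \Phi_G(Q_4)+C\sqrt{\sigma\nu}.
\end{align*}
The theorem now follows from~\eqref{chall}.\qed

\end{document}
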